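\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[1]{\par\medskip\textit{#1}\par\nopagebreak\medskip}

\title{\textbf{The classical KAM theorem for Hamiltonian systems via a graded Lindstedt series}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the classical KAM theorem for real-analytic Hamiltonians and Bruno-R\"ussmann frequencies, including the quantitative version with parameters of Bounemoura and Fischler. The torus is the sum of one power series, defined by Lindstedt's recursion. Convergence follows from a single inequality, which bounds the coefficient of order $m$ as soon as those of order at most $m/2$ are under control. The proof needs no sequence of coordinate changes and no tree expansion.
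\end{abstract}

\section{Introduction}\label{s1}

Let $n\geq 2$ and $\T^n=\R^n/\Z^n$. We study the equations $\dot p=-\partial_qH$, $\dot q=\partial_pH$ for a nearly integrable Hamiltonian
\[ H(p,q)=h(p)+\epsilon f(p,q), \quad (p,q)\in\R^n\times\T^n. \]
For $\epsilon=0$, each torus $\{p_0\}\times\T^n$ is invariant and carries the linear flow of frequency $\omega_0=\nabla h(p_0)$. The problem is to find, for small $\epsilon>0$, a nearby invariant torus with the same frequency. The obstacle is that perturbation theory divides repeatedly by the numbers $k\cdot\omega_0$, $k\in\Z^n\setminus\{0\}$, which accumulate at zero.

\subsection{The KAM theorem}\label{s11}

Kolmogorov \cite{Kol54} solved this problem for $H$ analytic, $h$ non-degenerate and $\omega_0$ Diophantine, and the theory was then developed by Arnold \cite{Arn63} and Moser \cite{Mos62,Mos67}. R\"ussmann (see \cite{Rus01}) weakened the arithmetic assumption to a condition of the type found by Bruno \cite{Bru71} for linearization problems. Under this condition, Bounemoura and Fischler \cite{BF14} gave a proof in which small divisors are replaced by averaging along periodic flows, with a quantitative statement modelled on \cite{Pos01}. Their two theorems are the ones proved here.

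\subsection{Short proofs and direct proofs}\label{s12}

Several short proofs are available. F\'ejoz \cite{Fej12} reduces Kolmogorov's scheme, for Diophantine frequencies, to a fixed point theorem in a scale of Banach spaces; see also \cite{GS25}. P\"oschel \cite{Pos11}, using R\"ussmann's slowly converging scheme \cite{Rus10}, gives a very short proof under the Bruno-R\"ussmann condition for the model problem of vector fields on $\T^n$. Like \cite{BF14}, these proofs compose infinitely many changes of variables on shrinking domains. The method of \cite{SZ89,LGJV05} corrects the embedding of the torus instead. It is a Newton scheme whose geometric identities hold up to errors, which are estimated at each step. Alazard and Shao \cite{AS23} replace the Newton scheme by an ordinary fixed point argument, by means of paradifferential calculus; they work with finite regularity and Diophantine frequencies.

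One may also try to prove directly that the perturbation series of the torus, the Lindstedt series, converges. This was achieved by Eliasson \cite{Eli96}, and then in \cite{Gal94,CF94}, by expanding the coefficients over trees and finding cancellations among the terms.

\subsection{Approach via a graded Lindstedt series}\label{s13}

Our proof is direct too, but the coefficients are never expanded. We write the perturbation as a sum of trigonometric polynomials $P_m$ of degree at most $m$, and replace it by $\sum P_mt^m$. The corresponding Lindstedt series $\sum w_mt^m$ has coefficients $w_m$ of degree at most $m$. Let $\varepsilon$ be the size of the perturbation, and let $1/\psi(m)$ be a lower bound for the divisors up to degree $m$. We show that, for all $\rho$ in a fixed interval,
\begin{equation}\label{intro}
\sum_{j\leq m/2} j\psi(j)|w_j|\rho^j\leq\sqrt\varepsilon \quad\Longrightarrow\quad |w_m|\rho^m\leq C\psi(m)^2\varepsilon.
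\end{equation}
The reason is that the terms of orders between $m/2$ and $m$ satisfy a \emph{linear} equation, which can be solved with two integrations. With an explicit choice of $\rho$, an induction of a few lines then gives convergence at $t=1$.

This removes most of the usual work. The formal series is an exact solution, so its geometric identities are exact, and there is no quadratic remainder to estimate and no error to carry from one step to the next. All the coefficients are estimated on the same strip. No Hamiltonian flow is estimated, no transformations are composed, and the frequency parameter is adjusted only once, at the end. Besides textbook analysis and Brouwer's theorem, we use three classical facts about trigonometric polynomials, which are proved in the Appendix.

The ingredients have the following origins. Treating high Fourier modes as terms of high order goes back to Poincar\'e, and was applied to Kolmogorov's normal form by Giorgilli and Locatelli \cite{GL97}. The counterterm is Moser's \cite{Mos67}, and removing it afterwards by a finite-dimensional argument is Herman's method (see \cite{Fej10}). The triangular form of the linearized equation is that of \cite{SZ89,LGJV05}. Doubling the order of a formal solution at the cost of a small loss of radius is Bruno's mechanism \cite{Bru71}, and it is what remains of Newton's method in \eqref{intro}. The closest work known to us is that of Bustamante and de la Llave \cite{BL20}, following \cite{CCL15}. They run a Newton method on Lindstedt series to obtain Gevrey bounds for weakly dissipative maps whose nonlinearity is a trigonometric polynomial. Our contribution is the a priori estimate \eqref{intro}, and the observation that, with the grading above, it gives the whole theorem.

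\section{Statements}\label{s2}

The two theorems below are Theorems 2.1 and 2.2 of \cite{BF14}. The normalization of $\omega_0$ made there will not be needed.

\subsection{Setting}\label{s21}

Let $\mathcal D\subseteq\R^n$ be an open neighborhood of the origin, and let
\begin{equation}\label{Ham1}
H(p,q)=h(p)+\epsilon f(p,q),\quad \nabla h(0)=\omega_0, \tag{$*$}
\end{equation}
where $h$ and $f$ are real-analytic on a neighborhood of $\bar{\mathcal D}\times\T^n$. We call $h$ \emph{non-degenerate} if $\nabla h$ is a local diffeomorphism at $0$. We write $|\cdot|$ for the supremum norm of vectors and the associated norm of matrices, and $|k|_1=\sum_i|k_i|$.

\subsection{Bruno-R\"ussmann condition}\label{s22}

Assume that $k\cdot\omega_0\neq0$ for all $k\in\Z^n\setminus\{0\}$. For $Q\geq1$ set
\[ \Psi(Q)=\max\{|k\cdot\omega_0|^{-1} : k\in\Z^n,\ 0<|k|_1\leq Q\},\quad \Delta(Q)=Q\Psi(Q), \]
and for $x\geq\Delta(1)$ set $\Delta^*(x)=\sup\{Q\geq1 : \Delta(Q)\leq x\}$. The Bruno-R\"ussmann condition is
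\begin{equation}\label{BR}
\int_1^{\infty}\frac{\ln\Psi(Q)}{Q^2}\,dQ<\infty. \tag{BR}
\end{equation}
For $Q_0\geq1$, integrating $x^{-1}Q^{-2}$ over $\{Q\geq Q_0,\ \Delta(Q_0)\leq x<\Delta(Q)\}$ in both orders gives
\begin{equation}\label{fubini}
\int_{\Delta(Q_0)}^{\infty}\frac{dx}{x\Delta^*(x)}=\int_{Q_0}^{\infty}\ln\left(\frac{\Delta(Q)}{\Delta(Q_0)}\right)\frac{dQ}{Q^2}.
\end{equation}
Thus \eqref{BR} holds exactly when the left-hand side is finite, and this side then tends to $0$ as $Q_0\to\infty$.

\subsection{Classical KAM theorem}\label{s23}

Let $X_H=(-\partial_qH,\partial_pH)$. By an \emph{invariant torus of $H$ with frequency $\omega_0$} we mean a real-analytic embedding $\Theta$ of $\T^n$ in phase space such that $X_H\circ\Theta=D\Theta\,\omega_0$. Put $\Theta_0(q)=(0,q)$.

\begin{theorem}\label{thm1}
Let $H$ be as in \eqref{Ham1}. Suppose that $h$ is non-degenerate and that $\omega_0$ satisfies \eqref{BR}. Then for all small $\epsilon$, $H$ has an invariant torus $\Theta:\T^n\to\mathcal D\times\T^n$ with frequency $\omega_0$, and $\Theta\to\Theta_0$ uniformly as $\epsilon\to0$.
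\end{theorem}

\subsection{KAM theorem with parameters}\label{s24}

Consider the complex domains
\[ D_{r,s}=\{(I,\theta)\in\C^n\times\C^n : |I|<r,\ |\mathrm{Im}\,\theta|<s\},\quad O_\delta=\{\omega\in\C^n : |\omega-\omega_0|<\delta\}. \]
Given $0<r,s,\delta\leq1$, let
\begin{equation}\label{Ham2}
H_\omega(I,\theta)=e(\omega)+\omega\cdot I+P(I,\theta,\omega),\quad \sup_{D_{r,s}\times O_\delta}|P|\leq\varepsilon, \tag{$**$}
\end{equation}
be real-analytic on $D_{r,s}\times O_\delta$ (that is, holomorphic, and real for real arguments) and $\Z^n$-periodic in $\theta$. Put $\Phi_0(\theta)=(0,\theta)$.

\begin{theorem}\label{thm2}
There are constants $0<c_1,c_2,c_3\leq1\leq c_4,c_5$, depending only on $n$, with the following property. Let $H_\omega$ be as in \eqref{Ham2}, let $\omega_0$ satisfy \eqref{BR}, and suppose that
\begin{equation}\label{cond}
\varepsilon r^{-1}\leq c_1\delta\leq c_2(Q_0\Psi(Q_0))^{-1}
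\end{equation}
for some $Q_0\geq1$ such that
\begin{equation}\label{condQ}
Q_0^{-1}+(\ln2)^{-1}\int_{\Delta(Q_0)}^{\infty}\frac{dx}{x\Delta^*(x)}\leq c_3s.
\end{equation}
Then for some real $\tilde\omega\in O_\delta$, the Hamiltonian $H_{\tilde\omega}$ has an invariant torus $\Phi:\T^n\to(-r,r)^n\times\T^n$ with frequency $\omega_0$. It is real-analytic on $|\mathrm{Im}\,\theta|<s/2$, and
\begin{equation}\label{estim}
\sup_{|\mathrm{Im}\,\theta|<s/2}|W(\Phi-\Phi_0)|\leq c_4\varepsilon(r\delta)^{-1},\quad |\tilde\omega-\omega_0|\leq c_5\varepsilon r^{-1},
\end{equation}
where $W=\mathrm{Diag}(r^{-1}\Id,Q_0\Id)$.
\end{theorem}

In \cite{BF14}, $\delta$ is called $h$ and the second block of $W$ is $Q_0^{-1}\Id$. As $Q_0\geq1$, \eqref{estim} implies the estimate stated there.

\section{Proof of Theorem~\ref{thm1} assuming Theorem~\ref{thm2}}\label{s3}

This reduction is the usual one \cite{Pos01,BF14}.

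\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\omega\mapsto p(\omega)$ be the analytic local inverse of $\nabla h$ with $p(\omega_0)=0$. Set $H_\omega(I,\theta)=H(p(\omega)+I,\theta)$ and $e(\omega)=h(p(\omega))$. For $s,\delta$ small and fixed and $r$ small, Taylor's formula shows that $H_\omega$ has the form \eqref{Ham2} with $\varepsilon=M(r^2+\epsilon)$, where $M$ is independent of $r$ and $\epsilon$. Choose $Q_0$ satisfying \eqref{condQ}, and decrease $\delta$ so that the second inequality of \eqref{cond} holds. Take $r=\sqrt\epsilon$. Then $\varepsilon r^{-1}=2M\sqrt\epsilon$, so Theorem~\ref{thm2} applies for small $\epsilon>0$. The map $\Theta=\Phi+(p(\tilde\omega),0)$ is an invariant torus of $H$ with frequency $\omega_0$, and $\Theta-\Theta_0=O(\sqrt\epsilon)$ by \eqref{estim}.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{s4}

In \S\ref{s41} we state the result for a fixed parameter and in convenient units. We define the series in \S\ref{s42}, prove \eqref{intro} in \S\ref{s43}, and conclude in \S\ref{s44}. We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $n$. Every smallness requirement on $\varepsilon$ also depends only on $n$.

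\subsection{Normalized statement}\label{s41}

Rescaling the angles changes their period. We therefore consider functions that are $\ell\Z^n$-periodic in $\theta$, for an arbitrary $\ell>0$. Their Fourier modes are the $e^{ik\cdot\theta}$ with $k\in\Gamma=2\pi\ell^{-1}\Z^n$. Such a function has \emph{degree at most $m$} if only modes with $|k|_1\leq m$ occur. We write $[g]$ for the mean of $g(\theta)$, $|g|$ for its supremum on $|\mathrm{Im}\,\theta|<15$, and $|\cdot|_{r,s}$ for the supremum on $D_{r,s}$.

Fix $\alpha\in\R^n$ and a non-decreasing function $\psi:[1,\infty)\to[1,\infty)$ such that
\begin{equation}\label{psi}
|k\cdot\alpha|\geq\frac1{\psi(z)}\quad(k\in\Gamma,\ 0<|k|_1\leq z),\qquad \int_1^\infty\frac{\ln\psi(z)}{z^2}\,dz\leq1,
\end{equation}
and let $L=\alpha\cdot\partial_\theta$.

\begin{proposition}\label{normal}
Let $P(I,\theta)$ be real-analytic on $D_{2,30}$ with $|P|_{2,30}\leq\varepsilon$. If $\varepsilon$ is small, there are $\lambda\in\R^n$ and periodic maps $u,v$, real-analytic on $|\mathrm{Im}\,\theta|<15$, such that
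\begin{equation}\label{inv}
Lv=-\partial_\theta P(v,\theta+u),\quad Lu=\lambda+\partial_IP(v,\theta+u),
\end{equation}
and $|\lambda|+|v|+|u|+|Du|\lesssim\varepsilon$. The vector $\lambda$ depends continuously on $P$.
\end{proposition}

Let $L^{-1}$ be the operator that divides the $k$-th Fourier coefficient by $ik\cdot\alpha$ for $k\neq0$ and sends constants to $0$. Thus $g=[g]+L^{-1}Lg$. For $g$ of degree at most $m$, the inequalities of Bernstein and Bohr (Lemma~\ref{tech1}) give
\begin{equation}\label{BB}
|Dg|\lesssim m|g|,\quad |L^{-1}g|\lesssim\psi(m)|g|.
\end{equation}
By Lemma~\ref{tech2}, there are real-analytic functions $P_m(I,\theta)$, of degree at most $m$ and linear in $P$, with
\begin{equation}\label{split}
P=\sum_{m\geq1}P_m,\quad \sum_{m\geq1}e^{12m}|P_m|_{2,17}\lesssim|P|_{2,30}.
\end{equation}

\subsection{Lindstedt series}\label{s42}

Let $\cA$ be the algebra of formal series $g=\sum_{j\geq0}g_j(\theta)t^j$ in which $g_j$ is a real trigonometric polynomial of degree at most $j$. It is stable under $\partial_\theta$, $L^{-1}$ and $[\,\cdot\,]$. The vectors and matrices below have entries in $\cA$. For a given $\rho\in[1,e^{12}]$, we use the submultiplicative seminorms
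\[ \|g\|_N=\sum_{j\leq N}|g_j|\rho^j,\quad 0\leq N\leq\infty. \]

Set $\cP=\sum_{m\geq1}P_mt^m$, and let $G=\sum G_mt^m$ be $\cP$ or one of its partial derivatives in $(I,\theta)$ of order at most $2$. Given $w=(v,u)\in\cA^{2n}$ with $w_0=0$, put $K=(v,\theta+u)$ and define $G(K)\in\cA$ by Taylor's formula:
\begin{equation}\label{taylor}
G(K)=\sum_{m\geq1}\sum_{\nu\in\N^{2n}}t^m\,\frac{\partial^\nu G_m(0,\theta)}{\nu!}\,w^\nu.
\end{equation}
Cauchy's estimates give $|\partial^\nu G_m(0,\cdot)|/\nu!\leq|G_m|_{1,16}\lesssim|P_m|_{2,17}$. Hence, by \eqref{split},
\begin{equation}\label{comp}
\|w\|_N\leq1/2\quad\Longrightarrow\quad\|G(K)\|_N\lesssim\varepsilon.
\end{equation}
We denote the two blocks of $DK$ by $V=Dv$ and $U=\Id+Du$. The inverse $U^{-1}=\sum_i(-Du)^i$ has entries in $\cA$.

\begin{lemma}\label{formal}
There are series $w=(v,u)\in\cA^{2n}$ and $\lambda\in\R^n[[t]]$, with $w_0=0$ and $\lambda_0=0$, such that
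\begin{equation}\label{lind}
Lv=-\partial_\theta\cP(K),\quad Lu=\lambda+\partial_I\cP(K),\quad [u]=0,\quad [U^Tv]=0.
\end{equation}
They satisfy $U^TV=V^TU$, and each coefficient depends continuously on $P$.
\end{lemma}

\begin{proof}
Replace the first equation by $Lv=\beta-\partial_\theta\cP(K)$, with a further unknown $\beta\in\R^n[[t]]$. The coefficients of $t^m$ in $\partial_\theta\cP(K)$, $\partial_I\cP(K)$ and $(Du)^Tv$ involve only the $w_j$ with $j<m$, and have degree at most $m$. So we can solve order by order: choose $\beta_m,\lambda_m$ so that the right-hand sides have mean zero, obtain $u_m$ and $v_m-[v_m]$ by applying $L^{-1}$, and obtain $[v_m]$ from $[v]=-[(Du)^Tv]$. These operations are continuous in $P$.

Since $LU=D(\partial_I\cP(K))$, the chain rule gives
\[ L(U^Tv)=U^T\beta-U^T\partial_\theta\cP(K)+(LU)^Tv=U^T\beta+\nabla S,\quad S=v\cdot\partial_I\cP(K)-\cP(K). \]
Taking means, we get $\beta=0$, because $[U]=\Id$. It follows that $U^Tv=\nabla L^{-1}S$. The Jacobian matrix of this vector, which is $U^TV+\sum_iv_i\nabla^2u_i$ (the sum being over components), is therefore symmetric, and so is $U^TV$.
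\end{proof}

\subsection{Main estimate}\label{s43}

From now on $w$ and $\lambda$ are the series of Lemma~\ref{formal}.

\begin{proposition}\label{main}
There is a constant $C_0$, depending only on $n$, such that the following holds for small $\varepsilon$. If $m\geq1$ and $\rho\in[1,e^{12}]$ satisfy
\begin{equation}\label{hyp}
\sum_{1\leq j\leq m/2}j\psi(j)|w_j|\rho^j\leq\sqrt\varepsilon,
\end{equation}
then $(|w_m|+|\lambda_m|)\rho^m\leq C_0\psi(m)^2\varepsilon$.
\end{proposition}

\begin{proof}
We compute modulo $t^{m+1}$ and write $\|\cdot\|=\|\cdot\|_m$. Let $\bar g=\sum_{j\leq m/2}g_jt^j$. We call $g-\bar g$ the \emph{high part} of $g$, and say that $g$ is \emph{high} if $\bar g=0$. A product of two high series vanishes. If $d$ is high and $g$ is arbitrary, then $gd$ is high and
\begin{equation}\label{prod}
\|gd\|\leq\|g\|_{m/2}\|d\|.
\end{equation}
Let $a$, $b$, $c$ be the matrices with entries $\partial_{I_i}\partial_{I_j}\cP(K)$, $\partial_{I_i}\partial_{\theta_j}\cP(K)$, $\partial_{\theta_i}\partial_{\theta_j}\cP(K)$. By \eqref{hyp} we have $\|\bar w\|=\|w\|_{m/2}\leq\sqrt\varepsilon$. Using also \eqref{BB} and \eqref{comp}, we get
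\begin{equation}\label{low}
\|U^{\pm1}-\Id\|_{m/2}+\|V\|_{m/2}+\|L^{-1}V\|_{m/2}\lesssim\sqrt\varepsilon,\quad \|a\|_{m/2}\lesssim\varepsilon.
\end{equation}
Let $x,y,\mu$ be the high parts of $u,v,\lambda$. We bound them in four steps.

\step{1. The linear equation}

Put $\bar K=(\bar v,\theta+\bar u)=K-(y,x)$. The Taylor expansions of $\partial_I\cP(\bar K)$ and $\partial_\theta\cP(\bar K)$ at $K$ stop at first order, since $x$ and $y$ are high. Taking high parts in \eqref{lind} thus gives
\begin{equation}\label{lin}
Lx=ay+bx+\mu+X,\quad Ly=-b^Ty-cx+Y,
\end{equation}
where $X$ and $Y$ are the high parts of $\partial_I\cP(\bar K)$ and $-\partial_\theta\cP(\bar K)$. By \eqref{comp} applied to $\bar w$,
\[ \|X\|+\|Y\|\lesssim\varepsilon. \]

\step{2. Triangular form}

Differentiating \eqref{lind} in $\theta$, we find
\begin{equation}\label{tangent}
LU=aV+bU,\quad LV=-b^TV-cU.
\end{equation}
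Introduce the high series $\xi=U^{-1}x$ and $\eta=U^Ty-V^Tx$. As $V^TU=U^TV$, we have
\begin{equation}\label{back}
x=U\xi,\quad y=V\xi+U^{-T}\eta,
\end{equation}
with $U^{-T}=(U^{-1})^T$. When $L\eta$ is computed from \eqref{lin} and \eqref{tangent}, the terms containing $a,b,c$ cancel in pairs, because $a$ and $c$ are symmetric. Moreover $UL\xi=Lx-(LU)\xi=a(y-V\xi)+\mu+X$. Therefore
\begin{equation}\label{tri}
L\eta=U^TY-V^T(X+\mu),\quad L\xi=U^{-1}(\mu+X+aU^{-T}\eta).
\end{equation}

\step{3. The mean of $\eta$}

Since $(Dx)^Ty=0$, we have $U^Tv=\bar v+(D\bar u)^T\bar v+U^Ty+(Dx)^Tv$. Integration by parts gives $[(Dx)^Tv]=-[V^Tx]$, so the last condition in \eqref{lind} reads
\[ [\bar v]+[(D\bar u)^T\bar v]+[\eta]=0. \]
Hence $-[\eta]$ is the high part of $[(D\bar u)^T\bar v]$, and $\|[\eta]\|\lesssim\|D\bar u\|\,\|\bar v\|\lesssim\varepsilon$.

\step{4. Two integrations}

All products are now estimated by \eqref{prod} and \eqref{low}. As $\mu$ does not depend on $\theta$, the first equation of \eqref{tri} and the mean of the second can be written
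\begin{align*}
\eta&=[\eta]+L^{-1}(U^TY-V^TX)-(L^{-1}V)^T\mu,\\
\mu&=-[U^{-1}-\Id]\,\mu-[U^{-1}(X+aU^{-T}\eta)].
\end{align*}
With \eqref{BB}, this yields
\[ \|\eta\|+\|\mu\|\lesssim\psi(m)\varepsilon+\sqrt\varepsilon\,(\|\eta\|+\|\mu\|). \]
The last term carries no factor $\psi(m)$, thanks to the bound on $L^{-1}V$ in \eqref{low}. It is finite, so for small $\varepsilon$ it can be absorbed on the left. Thus $\|\eta\|+\|\mu\|\lesssim\psi(m)\varepsilon$, and then $\|L\xi\|\lesssim\psi(m)\varepsilon$ by \eqref{tri}.

Next, $[U\xi]=[x]=0$ gives $\xi=L^{-1}L\xi-[(U-\Id)\xi]$. So $\|\xi\|\lesssim\psi(m)^2\varepsilon+\sqrt\varepsilon\|\xi\|$, and we absorb the last term again. By \eqref{back}, we conclude that
\[ (|w_m|+|\lambda_m|)\rho^m\leq\|x\|+\|y\|+\|\mu\|\lesssim\psi(m)^2\varepsilon. \qedhere \]
\end{proof}

\subsection{Induction and convergence}\label{s44}

\begin{proof}[Proof of Proposition~\ref{normal}]
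Define
\[ \rho_m=\exp\left(6\int_m^\infty\frac{\ln(z\psi(z))}{z^2}\,dz\right),\quad \rho_\infty=1. \]
By \eqref{psi}, $1\leq\rho_m\leq e^{12}$. The integral over $[j,2j]$ is at least $\ln(j\psi(j))/(2j)$, so
\[ (\rho_m/\rho_j)^j\leq(j\psi(j))^{-3},\quad 2j\leq m\leq\infty. \]
We claim that $(|w_m|+|\lambda_m|)\rho_m^m\leq C_0\psi(m)^2\varepsilon$ for all $m\geq1$. If this holds for all indices less than $m$, then for small $\varepsilon$
\begin{equation}\label{sum}
\sum_{1\leq j\leq m/2}j\psi(j)(|w_j|+|\lambda_j|)\rho_m^j\leq C_0\varepsilon\sum_{j\geq1}j^{-2}\leq2C_0\varepsilon\leq\sqrt\varepsilon,
\end{equation}
the sum on the left being empty for $m=1$. Proposition~\ref{main} with $\rho=\rho_m$ now gives the claim for $m$.

Consequently \eqref{sum} also holds for $m=\infty$. With \eqref{BB}, it shows that $w$, $Dw$ and $\lambda$ converge at $t=1$, absolutely and uniformly on $|\mathrm{Im}\,\theta|<15$, with sums of size $\lesssim\varepsilon$. The double series \eqref{taylor} then converges absolutely at $t=1$, by the proof of \eqref{comp}. We may therefore set $t=1$ in \eqref{lind}, which gives \eqref{inv}. Finally $|\lambda_j|\leq C_0\varepsilon j^{-3}$, so $\sum\lambda_j$ converges uniformly in $P$ and is continuous in $P$.
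\end{proof}

It remains to restore the units and to choose the parameter.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $c_3=1/30$ and $c_1=c_2$ small. Put $\sigma=s/30$ and $\gamma=1/\Psi(Q_0)$. By \eqref{cond} and \eqref{condQ},
\begin{equation}\label{delta}
\delta\leq\gamma/Q_0\leq\gamma\sigma.
\end{equation}
Set
\[ \ell=1/\sigma,\quad \alpha=\omega_0/(\gamma\sigma),\quad \psi(z)=\max\{1,\gamma\Psi(z/\sigma)\}. \]
If $k=2\pi\sigma k'\in\Gamma$ and $0<|k|_1\leq z$, then $|k'|_1\leq z/\sigma$, so $|k\cdot\alpha|=2\pi|k'\cdot\omega_0|/\gamma\geq1/\psi(z)$. By \eqref{fubini} and \eqref{condQ},
\[ \int_1^\infty\frac{\ln\psi(z)}{z^2}\,dz\leq\frac1\sigma\int_{Q_0}^\infty\ln\left(\frac{\Psi(Q)}{\Psi(Q_0)}\right)\frac{dQ}{Q^2}\leq1. \]
Thus \eqref{psi} holds. For real $\omega\in O_\delta$, the function
\[ (I,\theta)\mapsto\frac2{\gamma\sigma r}\,P(rI/2,\sigma\theta,\omega) \]
is bounded on $D_{2,30}$ by $\varepsilon'=2\varepsilon/(\gamma\sigma r)\leq2\varepsilon/(r\delta)\leq2c_1$. By Cauchy's estimate, it depends continuously on $\omega$ in the supremum norm. Let $u_\omega,v_\omega,\lambda(\omega)$ be given by Proposition~\ref{normal} for this function, and put
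\[ \Phi_\omega(\theta)=\left(\tfrac r2\,v_\omega(\theta/\sigma),\ \theta+\sigma u_\omega(\theta/\sigma)\right),\quad |\mathrm{Im}\,\theta|<s/2. \]
For $c_1$ small we have $|v_\omega|<1$ and $|Du_\omega|<1$, so $\Phi_\omega$ embeds $\T^n$ in $(-r,r)^n\times\T^n$. Equation \eqref{inv} becomes
\[ D\Phi_\omega\,\omega_0=X_{H_\omega}\circ\Phi_\omega+\bigl(0,\ \omega_0+\gamma\sigma\lambda(\omega)-\omega\bigr). \]

Now $|\gamma\sigma\lambda(\omega)|\lesssim\varepsilon/r\leq c_1\delta$. For $c_1$ small, the continuous map $\omega\mapsto\omega_0+\gamma\sigma\lambda(\omega)$ therefore sends the real cube $|\omega-\omega_0|\leq\delta/2$ into itself. By Brouwer's theorem it has a fixed point $\tilde\omega$. Then $\Phi=\Phi_{\tilde\omega}$ is an invariant torus of $H_{\tilde\omega}$ with frequency $\omega_0$, and $|\tilde\omega-\omega_0|\lesssim\varepsilon/r$. Finally, by \eqref{delta},
\[ |v_{\tilde\omega}|\lesssim\varepsilon'\leq\frac{2\varepsilon}{r\delta},\quad Q_0\sigma|u_{\tilde\omega}|\lesssim\frac{Q_0\varepsilon}{\gamma r}\leq\frac{\varepsilon}{r\delta}, \]
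which proves \eqref{estim}.
\end{proof}

\appendix

\section{Technical lemmas}

We prove the classical facts \eqref{BB} and \eqref{split}, with constants independent of the period $\ell$. Any $\phi\in C_c^\infty(\R^n)$ can be written $\phi(k)=\int\kappa(z)e^{ik\cdot z}dz$ with $\kappa\in L^1(\R^n)$. The operator
\[ T_\phi g(\theta)=\int_{\R^n}\kappa(z)g(\theta+z)\,dz \]
multiplies the $k$-th Fourier coefficient of $g$ by $\phi(k)$. For the supremum norm on any strip, its norm is at most $\|\kappa\|_{L^1}$. This bound does not change when $\phi$ is translated or dilated.

\begin{lemma}[Bernstein, Bohr]\label{tech1}
Assume \eqref{psi}. If $g$ has degree at most $m\geq1$, then $|Dg|\lesssim m|g|$ and $|L^{-1}g|\lesssim\psi(m)|g|$.
\end{lemma}

\begin{proof}
Fix $\phi\in C_c^\infty(\R^n)$ equal to $ik_j$ for $|k|_1\leq1$. Then $\partial_{\theta_j}g=mT_{\phi(\cdot/m)}g$, which gives the first bound.

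Next fix a smooth function $\varphi$ on $\R$ with $\varphi(0)=0$ and $\varphi(\tau)=1/(i\tau)$ for $|\tau|\geq1$. Both $\varphi$ and $\varphi'$ are in $L^2$. By Plancherel's theorem, $\varphi(\tau)=\int\kappa(z)e^{i\tau z}dz$ with $(1+|z|)\kappa\in L^2(\R)$, and hence $\kappa\in L^1(\R)$. The second bound follows from the identity
\[ L^{-1}g(\theta)=\psi(m)\int_\R\kappa(z)\,g(\theta+z\psi(m)\alpha)\,dz, \]
which holds for each mode with $|k|_1\leq m$, by \eqref{psi}.
\end{proof}

\begin{lemma}\label{tech2}
Every bounded real-analytic function $P$ on $D_{2,30}$, periodic in $\theta$, has a decomposition \eqref{split} in which $P_m$ is real-analytic, has degree at most $m$, and depends linearly on $P$.
\end{lemma}

\begin{proof}
Fix a smooth, real, even function $\chi$ supported in $[-1,1]^n$ such that $\sum_{j\in\Z^n}\chi(\cdot-j)=1$, and let $P^j=T_{\chi(\cdot-j)}P$. Given $j$, choose $y\in\{-13,13\}^n$ with $j\cdot y=13|j|_1$, and put $\chi_y(k)=\chi(k)e^{-k\cdot y}$. The shift $\theta\mapsto\theta-iy$ multiplies the $k$-th Fourier coefficient by $e^{k\cdot y}$, so
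\[ P^j(I,\cdot)=e^{-j\cdot y}\,T_{\chi_y(\cdot-j)}\bigl(P(I,\cdot-iy)\bigr). \]
There are only $2^n$ functions $\chi_y$, so $|P^j|_{2,17}\lesssim e^{-13|j|_1}|P|_{2,30}$. In particular $\sum_jP^j$ converges uniformly on $D_{2,17}$, and its sum is $P$, since it has the same Fourier coefficients.

Let $P_m$ be the sum of the $P^j$ with $|j|_1=m-n$, so that $P_m=0$ for $m<n$. It has degree at most $m$, and it is real for real arguments because its multiplier is real and even. Finally,
\[ \sum_{m\geq1}e^{12m}|P_m|_{2,17}\lesssim e^{12n}\sum_{j\in\Z^n}e^{-|j|_1}|P|_{2,30}\lesssim|P|_{2,30}. \qedhere \]
\end{proof}

\begin{thebibliography}{LGJV05}

\bibitem[Arn63]{Arn63} V.~I. Arnold, \emph{Proof of a theorem of A.~N. Kolmogorov on the invariance of quasi-periodic motions under small perturbations of the Hamiltonian}, Russian Math. Surveys \textbf{18} (1963), no.~5, 9--36.

\bibitem[AS23]{AS23} T.~Alazard and C.~Shao, \emph{KAM via standard fixed point theorems}, arXiv:2312.13971.

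\bibitem[BF14]{BF14} A.~Bounemoura and S.~Fischler, \emph{The classical KAM theorem for Hamiltonian systems via rational approximations}, arXiv:1401.7099.

\bibitem[BL20]{BL20} A.~P. Bustamante and R.~de~la Llave, \emph{Gevrey estimates for asymptotic expansions of tori in weakly dissipative systems}, arXiv:2010.06006.

\bibitem[Bru71]{Bru71} A.~D. Bruno, \emph{Analytical form of differential equations}, Trans. Moscow Math. Soc. \textbf{25} (1971), 131--288.

\bibitem[CCL15]{CCL15} R.~C. Calleja, A.~Celletti and R.~de~la Llave, \emph{Domains of analyticity of Lindstedt expansions of KAM tori in dissipative perturbations of Hamiltonian systems}, arXiv:1506.00057.

\bibitem[CF94]{CF94} L.~Chierchia and C.~Falcolini, \emph{A direct proof of a theorem by Kolmogorov in Hamiltonian systems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994), 541--593.

\bibitem[Eli96]{Eli96} L.~H. Eliasson, \emph{Absolutely convergent series expansions for quasi periodic motions}, Math. Phys. Electron. J. \textbf{2} (1996), paper~4.

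\bibitem[F\'ej10]{Fej10} J.~F\'ejoz, \emph{A simple proof of the invariant torus theorem}, arXiv:1005.5604.

\bibitem[F\'ej12]{Fej12} J.~F\'ejoz, \emph{A proof of the invariant torus theorem of Kolmogorov}, Regul. Chaotic Dyn. \textbf{17} (2012), 1--5.

\bibitem[Gal94]{Gal94} G.~Gallavotti, \emph{Twistless KAM tori}, Comm. Math. Phys. \textbf{164} (1994), 145--156.

\bibitem[GL97]{GL97} A.~Giorgilli and U.~Locatelli, \emph{Kolmogorov theorem and classical perturbation theory}, Z. Angew. Math. Phys. \textbf{48} (1997), 220--261.

\bibitem[GS25]{GS25} M.~Garay and D.~van Straten, \emph{Fixed point theorems for small denominators problems}, arXiv:2504.19808.

\bibitem[Kol54]{Kol54} A.~N. Kolmogorov, \emph{On the preservation of conditionally periodic motions for a small change in Hamilton's function}, Dokl. Akad. Nauk SSSR \textbf{98} (1954), 527--530.

\bibitem[LGJV05]{LGJV05} R.~de~la Llave, A.~Gonz\'alez, \`A.~Jorba and J.~Villanueva, \emph{KAM theory without action-angle variables}, Nonlinearity \textbf{18} (2005), 855--895.

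\bibitem[Mos62]{Mos62} J.~Moser, \emph{On invariant curves of area-preserving mappings of an annulus}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962), 1--20.

\bibitem[Mos67]{Mos67} J.~Moser, \emph{Convergent series expansions for quasi-periodic motions}, Math. Ann. \textbf{169} (1967), 136--176.

\bibitem[P\"os01]{Pos01} J.~P\"oschel, \emph{A lecture on the classical KAM theorem}, Proc. Sympos. Pure Math. \textbf{69} (2001), 707--732.

\bibitem[P\"os11]{Pos11} J.~P\"oschel, \emph{KAM \`a la R}, Regul. Chaotic Dyn. \textbf{16} (2011), 17--23.

\bibitem[R\"us01]{Rus01} H.~R\"ussmann, \emph{Invariant tori in non-degenerate nearly integrable Hamiltonian systems}, Regul. Chaotic Dyn. \textbf{6} (2001), 119--204.

\bibitem[R\"us10]{Rus10} H.~R\"ussmann, \emph{KAM iteration with nearly infinitely small steps in dynamical systems of polynomial character}, Discrete Contin. Dyn. Syst. Ser. S \textbf{3} (2010), 683--718.

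\bibitem[SZ89]{SZ89} D.~Salamon and E.~Zehnder, \emph{KAM theory in configuration space}, Comment. Math. Helv. \textbf{64} (1989), 84--132.

\end{thebibliography}

\end{document}
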